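\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Linear growth of multi-particle DLA]{Linear growth of multi-particle diffusion limited aggregation at low densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In multi-particle diffusion limited aggregation on $\Z^d$, an aggregate grows by capturing random walkers from a cloud of density $\lambda$. We show that every positive density leads to almost sure linear growth once the dimension is high enough. It suffices that $\lambda\ge Cd^{-2}\log^2 d$ for independent walkers, and that $\lambda\ge(\frac12+o(1))d^{-1}\log d$ under the exclusion rule. In both models $\lambda\ge2/3$ suffices for every $d\ge2$. The initial occupation numbers may have any i.i.d.\ law, and for $d=1$ we obtain linear growth at all $\lambda>1$, as conjectured by Elboim, Nam and Sly. The proof uses a comparison with a slowly moving plane, and applies it along a sequence of locally extremal points of the aggregate.
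\end{abstract}

\maketitle

%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%

Multi-particle diffusion limited aggregation (MDLA) goes back to \textsc{Rosenstock} and \textsc{Marquardt} \cite{RM}. It was taken up by \textsc{Voss} \cite{Vo} as a positive density version of the growth model of \textsc{Witten} and \textsc{Sander} \cite{WS}. For independent walkers in one dimension, started from a Poisson cloud of density $\lambda$, the size of the aggregate at time $t$ is well understood. \textsc{Kesten} and \textsc{Sidoravicius} \cite{KS08} showed that it is of order $\sqrt t$ for $\lambda<1$, \textsc{Sly} \cite{Sly} that it is of order $t$ for $\lambda>1$, and \textsc{Elboim}, \textsc{Nam} and \textsc{Sly} \cite{ENS} that it is of order $t^{2/3}$ for $\lambda=1$. The last two results use that the cloud remains Poisson given the history of the aggregate. Linear growth for general i.i.d.\ initial data with mean $\lambda>1$ is \cite[Conjecture 1(2)]{ENS}.

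\medskip

In dimensions $d\ge2$, \textsc{Eldan} has conjectured that the growth is linear at every positive density (see \cite[Sections 1 and 5]{Sly}). The available results require a dense cloud. For Poisson clouds, \cite{Sly} treats $\lambda>1$, sketches an extension to $\lambda>\frac{3d-1}{4d-2}$, and predicts that there are sufficient densities tending to zero as $d\to\infty$. For walkers obeying the exclusion rule, \textsc{Sidoravicius} and \textsc{Stauffer} \cite{SS} obtain linear growth with positive probability when the density is close to one. The recent works \cite{CPZ,PWZ} concern different growth rules.

\medskip

Here we prove Sly's prediction, both for independent walkers and under exclusion, as well as \cite[Conjecture 1(2)]{ENS}. We also improve on the density $\frac{3d-1}{4d-2}$ in every dimension $d\ge2$. Eldan's conjecture in a fixed dimension remains open.

\medskip

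To define the models, fix a sticking probability $p\in(0,1]$; the works above have $p=1$. At time $0$ each site $x\in\Z^d$ carries $\eta(x)$ particles, where the $\eta(x)$ are i.i.d.\ with mean $\lambda\in(0,\infty)$, and the aggregate is $A_0=\{0\}$. Particles on the aggregate are frozen, and all others are \emph{active}. An active particle attempts a jump to each of its neighbors at rate $1/2$. If the target belongs to the aggregate, the particle stays where it is, and with probability $p$ its site is added to the aggregate. All other jumps are carried out in the \emph{independent model}. In the \emph{exclusion model} we assume $\eta\le1$, and jumps to occupied sites are suppressed. We are interested in
\begin{equation}
X_t:=\sup\{x_1:\,x\in A_t\},\quad t\ge0.
\end{equation}
If the aggregate becomes infinite in finite time, we set $A_t=\Z^d$ from then on. This convention is not needed for Poisson data or under exclusion, where the aggregate is dominated by first-passage percolation, nor for $d=1$ (Proposition \ref{prop:upper}). In this notation the earlier results read as follows.

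\begin{prop}[\cite{Sly}, \cite{SS}]
Let $p=1$. In the independent model with Poisson data and $\lambda>1$, the diameter of $A_t$ grows linearly a.s., for every $d\ge1$. In the exclusion model with $d\ge2$ and $\lambda$ sufficiently close to $1$, it grows linearly with positive probability.
\end{prop}

Write $\pi_d$ for the return probability of simple random walk on $\Z^d$, and recall that $\pi_d\sim1/(2d)$ as $d\to\infty$.

\begin{thm}\label{thm:main}
There is a universal constant $C_0$ such that, in each of the following cases, $\liminf_{t\to\infty}X_t/t\ge c$ a.s.\ for some deterministic $c>0$:
\begin{enumerate}[(a)]
\item either model, $d\ge2$ and $p\lambda\ge\frac23$;
\item either model, $d\ge3$ and $p\lambda\ge\frac{2+\log(2d)}{2d}+\frac{\pi_d}{1-\pi_d}$;
\item the independent model, $d\ge2$ and $p\lambda\ge C_0\,d^{-2}\log^2d$;
\item the independent model, $d=1$, $\lambda>1$ and any $p\in(0,1]$.
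\end{enumerate}
In case (d) one also has $\limsup_{t\to\infty}X_t/t\le6\lambda$ a.s.
\end{thm}

A site next to the aggregate is added at a rate proportional to the number of particles on it. This is a lattice form of the kinetic undercooling condition $u(t,\Lambda(t))=\veps\Lambda'(t)$ in the supercooled Stefan problem. \textsc{Baker} and \textsc{Shkolnikov} \cite{BS} represent the solution of that problem through the local time of a reflected process. They then compare free boundaries using that, by Skorokhod's formula, the local time is monotone in the boundary. Following them, we use this formula to treat $p<1$ when $d=1$. Our main comparison holds path by path, so it needs no Poisson property. We use it to replace the past of the aggregate, seen from a suitable tip, by a plane moving at a small constant speed. The particles that have avoided this plane turn out to drive the tip faster than the plane.

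\medskip

Several other ingredients have precedents. Counting the particles that stay ahead of the front, improving the speed by a constant factor at a time, and exploiting additional sites in the top layer all appear in \cite{Sly} for Poisson data. The competition between sideways and forward growth is familiar from \cite{Dh,BY}. Our renormalization is in the spirit of \cite{KS05}, with a decoupling of the kind used in \cite{HKT}. What we add is a choice of tips that makes the argument local, capacity estimates at the tip, and a dichotomy on the layers below the tip that leads to (c).

\medskip

The following proof indicates how the sections fit together.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Section \ref{sec:aux} couples MDLA to a particle system without an aggregate. In Section \ref{sec:FK} we define the tips, and identify particles of that system which are still active near a tip with a sufficiently fast past (Proposition \ref{prop:comp}). Proposition \ref{prop:growth} shows, in each of the cases (a)--(d), that the tip speeds up wherever there are enough such particles. By Proposition \ref{prop:sparse}, the places where there are too few are rare along every possible trajectory of the tip. The lower bound on $X_t$ is deduced in Proposition \ref{prop:speed}, and the upper bound in case (d) is Proposition \ref{prop:upper}. \qed

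%%%%%%%%%%%%%
\section{Auxiliary particle system}\label{sec:aux}
%%%%%%%%%%%%%

We write $x=(x_1,x_\perp)$, call $x_1$ the height of $x$, and use the maximum norm $|\cdot|$. Layer $i$ is the set $\{x_1=i\}$. Under $\bP_v$, the process $W$ is a random walk from $v$ that jumps to each neighbor at rate $1/2$. Its coordinates are independent, and $q_t$ denotes the transition kernel of one of them. Constants $c,C>0$ may change from line to line. Unless called universal, they may depend on the model and on the parameters fixed in Section \ref{sec:growth}, but not on the scales $z$, $z_j$ below or on the realization of $\eta$.

\medskip

Each particle is given a \emph{free path} $W$ starting at its initial site. In the independent model the free paths are independent walks, and the jumps of $W$ are the jumps that the particle attempts. In the exclusion model each edge carries a Poisson clock of rate $1/2$. When it rings, the active particles at its endpoints attempt to cross it, with two active particles exchanging places. The free path crosses every incident edge that rings. In both models a free path started at $v$ has law $\bP_v$.

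Each particle also receives an independent variable $\Gamma$ with $\bP(\Gamma\ge n)=(1-p)^n$, $n\ge0$. Its first $\Gamma$ attempts to enter the aggregate have no effect, and the next one attaches its site. By construction, if
\begin{equation}\label{untouched}
W(s)\notin A_s\quad\text{for all }s\le t,
\end{equation}
then at time $t$ the particle is active, sits at $W(t)$, and has not attempted to enter the aggregate. Let $\cF_t$ be generated by $\eta$ and by the free paths, the clocks and the MDLA up to time $t$. Given $\cF_t$, the variables $\Gamma$ of the particles satisfying \eqref{untouched} retain their original joint law.

\medskip

A family of random variables is negatively associated if any two non-decreasing functions of disjoint subfamilies have non-positive covariance. This property replaces independence in the exclusion model.

\begin{lem}\label{lem:NA}
Consider the free paths of a deterministic collection of particles with bounded initial occupation numbers, and let $t\ge0$.
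\begin{enumerate}[(a)]
\item The occupation numbers at time $t$ are negatively associated.
\item Delete each path when it first lies in a given deterministic set, which may depend on time in a piecewise constant way. For a finitely supported $\varphi\ge0$, let $Y$ be the sum of $\varphi(W(t))$ over the remaining paths. Then, for $\delta\in(0,1)$,
\[
\bP\big(Y\le(1-\delta)\ev Y\big)\le\exp\big(-\delta^2\,\ev Y/(2\max\varphi)\big).
\]
\item Suppose that all particles start in a set $\Omega$. Let $Z$ count those with $\Gamma=0$ whose first exit from $\Omega$ occurs by time $t$ and along an edge from a given finite set. Then $\bP(Z=0)\le e^{-\ev Z}$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} In the independent model, (b) and (c) are standard bounds for sums of independent variables. For (a), the indicators of the position of one particle are negatively associated, and the property passes to independent unions and to sums over disjoint subfamilies \cite{JP}.

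In the exclusion model we use three facts from \cite{BBL} on strongly Rayleigh laws on $\{0,1\}^n$. They include the product laws, they are negatively associated \cite[Theorem 4.9]{BBL}, and they are preserved when two coordinates are exchanged with a given probability \cite[Theorem 4.20]{BBL}. Discretize time and restrict to a finite box. Each step of the dynamics is then such an exchange, provided that we realize a deletion, or an exit from $\Omega$, as an exchange with a new empty auxiliary site. Keeping only the particles with $\Gamma=0$ gives a product initial law. Hence the occupation variables of all sites, including the auxiliary ones, are negatively associated. In particular, the expectation of a product of non-negative non-increasing functions of distinct variables is at most the product of the expectations. This gives (b) and (c) as in the independent case. All three assertions survive the removal of the discretization and of the box. \qed

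%%%%%%%%%%%%%
\section{Feynman-Kac formula and comparison}\label{sec:FK}
%%%%%%%%%%%%%

For a boundary $\Lambda:[t_0,t]\to\Z$, the push needed to keep $W_1$ above $\Lambda$ is given by Skorokhod's formula
\begin{equation}\label{skor}
L^\Lambda:=\sup_{t_0\le s\le t}\big(\Lambda(s)+1-W_1(s)\big)_+ .
\end{equation}
It is non-decreasing in $\Lambda$, as in the comparison principle of \cite{BS}. The next lemma explains why $\bP(\Gamma\ge L^\Lambda\,|\,W)=(1-p)^{L^\Lambda}$ takes the place of the exponential of the local time used there.

\begin{lem}\label{lem:skor}
Consider the independent model with $d=1$, and let $t_0=0$. If a particle started at a positive site is active at time $t$, then it sits at $W(t)+L^X$, and $L^X\le\Gamma$.
\end{lem}

\noindent\textbf{Proof.} Let $l(s)$ be the number of its suppressed jumps up to time $s$, so that its position is $W(s)+l(s)$ and $l(t)\le\Gamma$. On $[0,t]$ we have $W+l\ge X+1$, with equality at the jump times of $l$. Hence $l(t)=L^X$. \qed

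\medskip

The remaining definitions involve integers $M,R\ge1$ and a number $Q\in(1,2]$, to be fixed in Section \ref{sec:growth}. At each site $x$ we \emph{tag} $\eta(x)\wedge M$ of the initial particles. We put $z_j:=Q^jz_0$ for $j\ge0$, where $z_0$ is chosen last and is always assumed to be large. One should think of $1/z_j$ as a speed. For $z=z_j$ let
\begin{equation}
U_z:=\{y\in\Z^d:\,y_1>z^{0.3},\ |y|\le z^{0.6}\},\qquad
\langle\varphi\rangle:=\frac2z\sum_{y\in U_z}(y_1-z^{0.3})\,\varphi(y).
\end{equation}
Given $x\in\Z^d$ and an integer $t\ge0$, we call a tagged particle \emph{$j$-clear at $(x,t)$} if $W(t)\in x+U_z$ and $L^\Lambda=0$, where
\begin{equation}\label{line}
\Lambda(s):=\big\lfloor x_1+z^{0.3}-(t-s)/z\big\rfloor,\quad (t-z^3)_+\le s\le t.
\end{equation}

\begin{prop}\label{prop:FK}
Uniformly over $x$, $t$ and functions $\varphi\ge0$ supported in $U_z$,
\begin{equation}
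\sum_{v\in\Z^d}\ev_v\big[\varphi(W(t)-x);\,L^\Lambda=0\big]\ge(1-o(1))\,\langle\varphi\rangle\quad\text{as }z\to\infty.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} By time reversal, the left-hand side equals
\[
\sum_y\varphi(y)\,\bP_0\big(y_1+W_1(s)>z^{0.3}-s/z\ \text{ for all }s\le z^3\wedge t\big).
\]
Let $\theta>0$ solve $\cosh\theta-1=\theta/z$, so that $\theta z\to2$ and $e^{-\theta(W_1(s)+s/z)}$ is a martingale. By optional stopping, the probability above is at least $1-e^{-\theta(y_1-z^{0.3})}$. It remains to use $y_1\le z^{0.6}$. \qed

\medskip

The highest point of the aggregate can move far sideways in one step, and so could always be located where particles are scarce. We therefore follow locally highest points. Write
\begin{equation}
y\succeq x\quad\text{if}\quad y_1\ge x_1\ \text{ and }\ |y_\perp-x_\perp|\le R\,(y_1-x_1)^{10},
\end{equation}
and $y\succ x$ if in addition $y\ne x$. This is a partial order. The \emph{tip} $\gamma_t$ is defined at integer times. We set $\gamma_0=0$ and let $\gamma_t$ be a maximal element of $\{y\in A_t:y\succeq\gamma_{t-1}\}$, selected by a fixed rule. Then $A_t$ contains no $y\succ\gamma_t$. For $d\ge2$, let $N_t$ be the number of changes of the tip up to time $t$. For $d=1$, let $N_t:=\gamma_t=X_t$. In both cases $X_t\ge N_t$. After an explosion we put $N_t=\infty$.

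With $g_z(s):=\min(s/z,\,s^{2/3})$, an integer time $t$ is called \emph{$z$-fast} if
\begin{equation}\label{fast}
N_t-N_{t-s}\ge g_z(s)-z^{0.2},\quad s=0,1,\ldots,t.
\end{equation}
The function $g_z$ is $1/z$-Lipschitz, and its two branches meet at $s=z^3$. A point $(x,t)$ is \emph{$j$-calm} if every tagged particle with $|W(t)-x|\le z_j$ satisfies $|W-x|\le z_j^{1.8}$ throughout $[(t-z_j^3)_+,t]$.

\begin{prop}\label{prop:comp}
Let $z=z_j$. Suppose that \eqref{fast} holds with $2z^{0.2}$ in place of $z^{0.2}$, and that $(\gamma_t,t)$ is $j'$-calm for all $j'\ge j$. Then every particle that is $j$-clear at $(\gamma_t,t)$ satisfies \eqref{untouched}.
\end{prop}

\noindent\textbf{Proof.} Put $x=\gamma_t$. We first show that, for an integer $u\le t$ and $n=N_t-N_u$,
\begin{equation}\label{geom}
y_1-x_1\le-n+n^{0.1}+|y-x|^{0.1},\quad y\in A_u.
\end{equation}
This is clear for $d=1$. For $d\ge2$, let $a=(a_1,\ldots,a_n)$ list the height gains of the tip between the times $u$ and $t$. The tip has moved sideways by at most $R\|a\|_{10}^{10}$. Since $y\not\succ\gamma_u$, the height of $y$ exceeds that of $\gamma_u$ by at most $|y-x|^{0.1}+\|a\|_{10}$. As all $a_i\ge1$, the triangle inequality gives $\|a\|_{10}\le n^{0.1}+\sum_i(a_i-1)$. Subtracting $\sum_ia_i$ we get \eqref{geom}.

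The bound \eqref{geom} persists when $n$ is replaced by any smaller non-negative real number. Taking $u=t-\lfloor s\rfloor$ we find, for all real $s\in[0,t]$ and $y\in A_{t-s}$,
\begin{equation}\label{geom2}
y_1-x_1\le-g_z(s)+1+2z^{0.2}+g_z(s)^{0.1}+|y-x|^{0.1}.
\end{equation}
Suppose that $y=W(t-s)\in A_{t-s}$ for a $j$-clear particle. If $s\le z^3$, then $|y-x|\le z^{1.8}$, and \eqref{geom2} yields $y_1-x_1\le-s/z+5z^{0.2}$. This contradicts $L^\Lambda=0$. If $z_{j'}^3<s\le z_{j'+1}^3$ with $j'\ge j$, then $|y-x|\le(2z_{j'})^{1.8}$, whereas \eqref{geom2} yields $y_1-x_1\le-z_{j'}^2/2$. This is again impossible. \qed

%%%%%%%%%%%%%
\section{Growth near the tip}\label{sec:growth}
%%%%%%%%%%%%%

The hypotheses on the density enter in this section. For $z=z_j$ we set $h:=\lfloor z^{0.8}\rfloor$ and $H:=h\lfloor z^{0.3}\rfloor$, so that $H/z\sim z^{0.1}$. We will choose a number $\lambda'$ and families $\Phi_z$ of non-zero functions $\varphi\ge0$ supported in $U_z$, such that
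\begin{equation}\label{admissible}
0<\lambda'<\ev[\eta(0)\wedge M],\qquad|\Phi_z|\le C,\qquad\max\varphi\le Cz^{-0.1}\langle\varphi\rangle,\;\varphi\in\Phi_z.
\end{equation}
A point $(x,t)$ is \emph{$j$-rich} if
\begin{equation}\label{rich}
Y_\varphi:=\sum_{j\text{-clear at }(x,t)}\varphi(W(t)-x)\ge\lambda'\langle\varphi\rangle\quad\text{for all }\varphi\in\Phi_z.
\end{equation}
An integer time $u$ is \emph{$j$-good} if $(\gamma_u,u)$ is $j$-rich, and is $j'$-calm for all $j'\ge j$.

\begin{prop}\label{prop:growth}
In each case of Theorem \ref{thm:main} one can choose $M,R,Q,\lambda'$ and families $\Phi_z$ obeying \eqref{admissible} so that the following holds for $z=z_j$, $j\ge0$. On the event that $t$ is $z$-fast,
\begin{equation}\label{growth}
\bP\big(t,\ldots,t+H-1\text{ are $j$-good and }N_{t+H}-N_t<QH/z\,\big|\,\cF_t\big)\le e^{-cz^{0.1}}.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Since $t$ is $z$-fast and $H/z\le z^{0.2}$, Proposition \ref{prop:comp} applies at every $j$-good time in $[t,t+H]$. At such times the clear particles at the tip are therefore active, and their variables $\Gamma$ are unexplored.

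\medskip

\noindent\textbf{Step 1.} We begin with case (d). Take $R=1$, and choose $M$, $\lambda'$ as in \eqref{admissible}, $\veps>0$ and $Q$ with $(1-\veps)^4\lambda'\ge Q$. Put $n=\lceil QH/z\rceil$ and let $\sigma$ be the hitting time of $n$. The family $\Phi_z$ consists of the single function
\[
\varphi(y):=\bP_y\big(\delta H\le\sigma\le(1-\delta)H\big)\,\mathbf 1_{\{\delta\sqrt H\le y\le\sqrt H/\delta\}}.
\]
A standard Brownian motion $B$ satisfies $\int_0^\infty v\,\bP(\max_{[0,1]}B\ge v)\,\dd v=1/2$. By the invariance principle we can thus fix $\delta>0$ so that $\langle\varphi\rangle\ge(1-\veps)H/z$ for large $z$. Then \eqref{admissible} holds, and $\varphi\ge c$ on its support.

Let $t$ be $j$-good and $x=X_t$. Inspect, one by one, the future free paths of the clear particles with $\varphi(W(t)-x)>0$. We accept a particle if
\begin{enumerate}[(i)]
\item its free path first reaches $x+n$ at a time $t+\sigma$ with $\sigma\in[\delta H,(1-\delta)H]$,
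\item it reaches $x-\Gamma$ within a further time $\sqrt z$, and
\item $\sigma$ differs by more than $\sqrt z$ from the values of all previously accepted particles.
\end{enumerate}
The time at which the walk first hits a site at distance $a$ has density $a\,q_s(a)/s\le1/s$. Hence, while fewer than $n$ particles have been accepted, (i) holds and (iii) fails with probability at most $Cn\sqrt z/H=o(1)$. Given (i), condition (ii) fails with probability at most $Cnz^{-1/4}=o(1)$. Each particle is therefore accepted with conditional probability at least $(1-\veps)\varphi(W(t)-x)$. By \eqref{rich} and the Chernoff bound, $n$ particles are accepted except with probability $e^{-cz^{0.1}}$.

Suppose that this happens and yet $X_{t+H}<x+n$. Then an accepted particle is active at time $t+\sigma$. As $X\ge x$ after time $t$, formula \eqref{skor} and (ii) give $L^X>\Gamma$ at time $t+\sigma+\sqrt z$. By Lemma \ref{lem:skor} the particle is frozen in between. So $X$ jumps in $n$ disjoint subintervals of $[t,t+H]$, a contradiction. This proves \eqref{growth}.

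\medskip

\noindent\textbf{Step 2.} From now on $d\ge2$. We describe the aggregate near the tip by finitely many counts. Steps 5 and 6 specify, in terms of $d$ alone, a depth $w\ge1$, caps $m_0,\ldots,m_{w-1}$, and a positive function $V$ of the counts. This function is non-increasing in each count, and its maximum $\overline V$ is less than $p\lambda$. Choose $M$, $\lambda'$ as in \eqref{admissible}, $\veps>0$ and $Q$ with $(1-\veps)^4p\lambda'\ge Q\overline V$.

Let $k^*=\sum_im_i$. Given integers $0=R_1<R_2<\cdots<R_{k^*+1}=R$, define the cylinders
\[
D_k:=\{y:\,-w<y_1\le0,\ |y_\perp|\le R_k\}.
\]
At an integer time $u$, let $n_i^k$ be the number of points of $(A_u-\gamma_u)\cap D_k$ in layer $-i$, truncated at $m_i$. Let $k$ be the largest index in $\{1,\ldots,k^*\}$ with $\sum_in_i^k\ge k$; the index $1$ always qualifies. We put
\[
S:=(A_u-\gamma_u)\cap D_k,\qquad n_i:=n_i^k,
\]
and call layer $-i$ \emph{saturated} if $n_i=m_i$. By the choice of $k$ we have $\sum_in_i^{k+1}\le k$, so $n_i^{k+1}=n_i^k$ for all $i$. Thus $A_u-\gamma_u$ has no point of $D_{k+1}\setminus D_k$ in an unsaturated layer. As long as the tip does not change, $k$ and all $n_i$ are non-decreasing in time. Moreover, adding a site of $\gamma_u+D_{k+1}$ to an unsaturated layer strictly increases the count of that layer.

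\medskip

\noindent\textbf{Step 3.} Next we choose the radii and the test functions. A \emph{channel} consists of $k\le k^*$, a set $S\subset D_k$, a number $i\in\{0,\ldots,w\}$, and a set $\cE$ of directed edges $(v,y)$ with $y\in S$, $v\notin S$ and $v_1>-i$. Its domain and its flux are
\begin{equation}\label{flux}
\begin{split}
\Omega&:=\{y:y\succ0\}\cup\big(\{y\in D_{k+1}:y_1>-i\}\setminus S\big),\\
J&:=\sum_{(v,y)\in\cE}(v_1+i)\,\bP^{(i)}_v(W\text{ never visits }S).
\end{split}
\end{equation}
Here $\bP^{(i)}$ is the Doob transform, by the function $y_1+i$, of the walk killed on layer $-i$. For the $k$ and $S$ of Step 2, the set $\gamma_u+\Omega$ is disjoint from $A_u$ whenever no layer above layer $-i$ is saturated.

Under $\bP^{(i)}$ the process $Z=W_1+i$ jumps at rate $1$, is independent of the unchanged walk $W_\perp$, and $Z(s)^2-3s$ is a martingale. The hitting time of $2^{r+1}$ by $Z$ therefore exceeds $8^r$ with probability at most $C2^{-r}$. From $2^r$, the process $Z$ falls below $2^{r/2}$ with probability at most $2^{-r/2}$. By the Borel-Cantelli lemma, $s\le Z(s)^6$ for all large $s$, and so $\sup_s|W_\perp(s)|/Z(s)^{10}<\infty$ a.s. Given $R_k$, we can thus choose $R_{k+1}$ so large that the finitely many channels with index $k$ satisfy, for every $R\ge R_{k+1}$,
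\begin{equation}\label{radii}
\sum_{(v,y)\in\cE}(v_1+i)\,\bP^{(i)}_v(W\text{ never leaves }\Omega)\ge(1-\veps/2)J.
\end{equation}

For each channel with $J>0$ we include one function $\varphi$ in $\Phi_z$. Its value at a point of $U_z\subset\Omega$ is the probability that the walk from this point leaves $\Omega$ by time $h$, and does so along an edge of $\cE$. Let $\tau$ be the exit time from $\Omega$ and $\psi(y)=(y_1-z^{0.3})\mathbf 1_{U_z}(y)$. By reversibility,
\[
\langle\varphi\rangle=\frac1z\sum_{(v,y)\in\cE}\int_0^h\ev_v[\psi(W(s));\,\tau>s]\,\dd s.
\]
Since $\bP_v(\tau>s)\le Cs^{-1/2}$, replacing $\psi(W(s))$ by $W_1(s)+i$ changes each integral by at most $Cz^{0.3}\sqrt h+o(1)=o(h)$. Also, $\ev_v[W_1(s)+i;\tau>s]=(v_1+i)\bP_v^{(i)}(\tau>s)$. Hence \eqref{radii} gives
\begin{equation}\label{mass}
\langle\varphi\rangle\ge(1-\veps)\,Jh/z.
\end{equation}

A walk that exits along $\cE$ continues straight down with probability at least $c$, and then first meets layer $-w-1$ in a fixed finite set. Let $\sigma$ be the hitting time of that layer. It is independent of $W_\perp$ and obeys $\bP_y(\sigma\le s)\le s/y_1^2$. Consequently,
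\[
\varphi(y)\le C\,\ev_y[(1+\sigma)^{-1/2}]\le C/y_1\le Cz^{-0.3}.
\]
Together with \eqref{mass}, this verifies \eqref{admissible}.

\medskip

\noindent\textbf{Step 4.} Put $\Xi_u:=\overline VN_u-V(n_0,\ldots,n_{w-1})$, with the counts taken at time $u$, and $\Xi_u=\infty$ after an explosion. This process is non-decreasing, and a change of the tip increases it by at least the previous value of $V$. Write $\Delta:=(\Xi_{u+h}-\Xi_u)\wedge\overline V$. We claim that at every $j$-good time $u\in\{t,t+h,\ldots,t+H-h\}$,
\begin{equation}\label{drift}
\ev[\Delta\,|\,\cF_u]\ge\beta:=(1-\veps)^2p\lambda'h/z.
\end{equation}
Assume this for now, and replace $\Delta$ by $\overline V$ at the times that are not $j$-good. By the Chernoff bound for adapted variables in $[0,\overline V]$, the sum of these $H/h$ terms is at least $(1-\veps)\beta H/h$, except with probability $e^{-cz^{0.1}}$. If all the times are $j$-good, it follows that
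\[
N_{t+H}-N_t\ge\frac{(1-\veps)^3p\lambda'H}{\overline Vz}-1\ge\frac{QH}z.
\]
So it remains to define $V$ and to prove \eqref{drift}. Below we translate $\gamma_u$ to the origin and condition on $\cF_u$. A clear particle \emph{arrives} through a channel if it has $\Gamma=0$ and its free path after time $u$ first leaves $\Omega$ by time $u+h$, along an edge of $\cE$. By \eqref{rich} and \eqref{mass}, the expected number of arrivals is at least $\beta J/(1-\veps)$.

\medskip

\noindent\textbf{Step 5.} In cases (a) and (b) we take $w=1$, and abbreviate $m=m_0$, $n=n_0$. By Lemma \ref{lem:NA}(c) and $\beta=o(1)$, some particle arrives with probability at least $\beta J$. If $\Omega\cap A_u=\varnothing$, an arrival forces $A_{u+h}$ to meet $\Omega$. Indeed, otherwise the particle would stay active until its exit from $\Omega$, and would then attach a site of $\Omega$.

We use two channels. The first has $i=0$ and consists of the edges $(y+e_1,y)$, $y\in S$. Its flux is $|S|\ge n$, and an arrival changes the tip. The second is used when $n<m$. It has $i=1$ and contains all admissible edges, and we denote its flux by $J(S)$. An arrival through it changes the tip or increases $n$. Thus $\Delta\ge V(n)$ after an arrival through the first channel, and $\Delta\ge V(n)-V(n+1)$ after one through the second. So \eqref{drift} follows from
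\begin{equation}\label{lyap}
mV(m)\ge1,\qquad nV(n+1)+J(S)\big(V(n)-V(n+1)\big)\ge1\ \text{ for }|S|=n<m.
\end{equation}

Let $f(v)$ be the probability that the walk from $v$ hits $S$ before layer $-1$. Let $G^+$ be the Green function of the graph Laplacian with zero boundary values on that layer. Then $f=\sum_{y\in S}G^+(\cdot,y)e(y)$, where $e(y)=\sum_{v\sim y}(1-f(v))\ge0$. The summand in \eqref{flux} equals $v_1+1-f(v)$, which vanishes on $S$ and on layer $-1$. Since $\sum_{v\sim y}(v_1+1)=2d$ for $y\in S$, we get
\begin{equation}\label{cap}
J(S)=\sum_{y\in S}e(y),\qquad\sum_{y\in S}G^+(y',y)e(y)=1\ \text{ for }y'\in S.
\end{equation}

In particular $J(S)\ge1/G^+(0,0)$. The quantity
\[
G^+(0,0)=\frac12\int_0^\infty\big(q_s(0)-q_s(2)\big)\,q_s(0)^{d-1}\,\dd s
\]
decreases with $d$. For $d=2$ it is a quarter of the potential kernel at $(2,0)$, which equals $4-8/\pi$ (see \cite[Section 15]{Sp}). Hence $J(S)\ge(1-2/\pi)^{-1}>8/3$. Now \eqref{lyap} holds with
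\[
m=3,\qquad V(3)=\tfrac13,\qquad V(2)=\tfrac{11}{24},\qquad V(1)=\tfrac{127}{192}<\tfrac23,
\]
which settles case (a).

For $d\ge3$ put $\kappa=\frac{\pi_d}{2d(1-\pi_d)}$. The Green function of $\Z^d$ dominates $G^+$, equals $\frac1{2d}+\kappa$ on the diagonal, and is at most $\kappa$ off the diagonal. Summing the second identity in \eqref{cap} over $y'\in S$ gives $1/J(S)\le\frac1{2dn}+\kappa$. Thus \eqref{lyap} holds with
\[
m=2d,\qquad V(n)=\frac1{2d}+\sum_{r=n}^{2d-1}\Big(\frac1{2dr}+\kappa\Big).
\]
Here $V(1)<\frac{2+\log(2d)}{2d}+\frac{\pi_d}{1-\pi_d}$, which settles case (b).

\medskip

\noindent\textbf{Step 6.} In case (c) we may assume that $d$ exceeds a universal constant, since for large $C_0$ the other dimensions fall under (a). We use the following dichotomy. Either the top $w$ layers are too sparse to screen the tip, or one of them is so full that it quickly fills the layer above it. With a small universal $c_0>0$, set
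\[
w=\lfloor c_0d/\log d\rfloor,\qquad K=d^3,\qquad m_i=K^{i+1},\qquad m=\lfloor d/8\rfloor,
\]
\begin{equation}
V(n_0,\ldots,n_{w-1})=\frac2{mw}+\sum_{r=n_0}^{m-1}\frac2{rdw}+\frac2K\sum_{i=0}^{w-1}\Big(1-\frac{n_i}{m_i}\Big).
\end{equation}
Then $\overline V<C_0d^{-2}\log^2d$ for a universal $C_0$. We claim that there is always a channel, with no saturated layer above layer $-i$, such that
\begin{equation}\label{payoff}
\Delta\ge1/J\quad\text{whenever }A_{u+h}\text{ contains the initial vertex of an edge of }\cE.
\end{equation}

Suppose first that no layer is saturated, and take $i=w$. Then $|S|\le2e^{3c_0d}$. Under $\bP_v^{(w)}$ a visit to a site lasts a time $1/d$ on average. The walk therefore visits $S$ after time $1/4$ with probability at most
\[
d\,|S|\int_{1/4}^\infty q_s(0)^{d-1}\,\dd s\le2d\,e^{3c_0d}\,q_{1/4}(0)^{d-4}\int_0^\infty q_s(0)^3\,\dd s\le\frac18,
\]
provided that $c_0$ is small and $d$ is large. It changes layers before time $1/4$ with probability at most $1/4$. If $n_0\ge m$, we use the edges $(y+e_1,y)$ with $y\in S$ in layer $0$. These estimates give $J\ge mw/2$, and adding a site $y+e_1$ changes the tip, so \eqref{payoff} holds. If $n_0<m$, we use the admissible edges within layer $0$, of which there are at least $n_0(2d-2-n_0)\ge n_0d$. Started from their initial vertices, $W_\perp$ hits one of the $n_0$ points of $S$ in layer $0$ with probability at most $n_0\pi_{d-1}\le1/8$. Hence $J\ge n_0dw/2$, and \eqref{payoff} holds again.

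Otherwise, let layer $-i$ be the highest saturated layer. We use the edges $(y+e_1,y)$ with $y\in S$ in that layer and $y+e_1\notin S$. At most $2K^i$ points $y'\in S$ lie above layer $-i$. With $G^+$ now vanishing on layer $-i$, each of them satisfies
\[
\sum_{v:\,v_1=1-i}\bP_v^{(i)}(W\text{ visits }y')=(y_1'+i)\sum_{v:\,v_1=1-i}\frac{G^+(v,y')}{G^+(y',y')}\le2dw.
\]
Here we used that $G^+(y',y')\ge\frac1{2d}$, and that the numerators form the exit distribution of the walk from $y'$. So $J\ge K^{i+1}-4dwK^i\ge K^{i+1}/2$. Adding a site $y+e_1$ increases $n_{i-1}$ or changes the tip. In either case $\Delta\ge2K^{-i-1}$, and \eqref{payoff} follows.

It remains to account for arriving particles that are intercepted by newly added sites. Let $I$ be the event that $A_{u+h}$ meets $\Omega$. On $I$ we have $\Delta\ge2K^{-w-1}$. For a clear particle $a$, let $I_a$ be the same event for the process from which $a$ is removed at time $u$. It is independent of the future free path of $a$ and of its variable $\Gamma$. The two processes have the same aggregate until $a$ leaves $\Omega$ or a site of $\Omega$ is added. With probability at least $cz^{0.3}/\sqrt h\ge cz^{-0.1}$, the free path of $a$ stays in $\{y_1\ge z^{0.3}/2,\,|y|\le2z^{0.6}\}\subset\Omega$ until time $u+h$. Thus $\bP(I)\ge cz^{-0.1}\bP(I_a)$.

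If $\bP(I_a)>\veps$ for some $a$, then $\ev\Delta\ge cz^{-0.1}\ge\beta$. Otherwise, consider for each $a$ the event that $a$ arrives and $I_a$ fails. On this event the first site of $\Omega$ to be added is attached by $a$, and it is the initial vertex of an edge of $\cE$. These events are therefore disjoint, and their probabilities sum to at least $\beta J$. Now \eqref{payoff} gives \eqref{drift}. \qed

%%%%%%%%%%%%%
\section{Sparsity of the bad points}\label{sec:sparse}
%%%%%%%%%%%%%

This section involves only the free paths. Write $\mathbf P$ and $\mathbf E$ for probability and expectation given $\eta$. Fix $\lambda''$ strictly between $\lambda'$ and $\ev[\eta(0)\wedge M]$. A triple $(x,t,j)$ is \emph{exceptional} if the sum in \eqref{rich} has $\mathbf EY_\varphi<\lambda''\langle\varphi\rangle$ for some $\varphi\in\Phi_{z_j}$. This property depends on $\eta$ alone. A point $(x,t)$ is \emph{$j$-bad of the first kind} if it is not $j$-calm. It is \emph{$j$-bad of the second kind} if it is not $j$-rich although $(x,t,j)$ is not exceptional.

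\begin{lem}\label{lem:bad}
For every $\eta$, each point is $j$-bad with $\mathbf P$-probability at most $e^{-cz_j^{0.1}}$. Moreover, a.s.\ for all large $T$, every exceptional triple with $|x|\le T^{11}$ has $z_j\vee t\le T^{0.1}$.
\end{lem}

\noindent\textbf{Proof.} Let $z=z_j$. By time reversal, the expected number of tagged particles violating calmness is at most
\[
M(2z+1)^d\,\bP_0\Big(\max_{s\le z^3}|W(s)|>z^{1.8}-z\Big)\le e^{-cz^{0.6}}.
\]
For the second kind, apply Lemma \ref{lem:NA}(b) and \eqref{admissible}.

Next, $\mathbf EY_\varphi=\sum_v(\eta(v)\wedge M)\varphi_0(v)$, where $\varphi_0(v)$ is the summand in Proposition \ref{prop:FK}. By that proposition, $\mu:=\sum_v\varphi_0(v)\ge(1-o(1))\langle\varphi\rangle$, and hence $\varphi_0\le\max\varphi\le Cz^{-0.1}\mu$. If $t\ge2z^3$, the Markov property at time $t-z^3$ also gives $\varphi_0\le Ct^{-1/2}\mu$. By the Chernoff bound, $(x,t,j)$ is exceptional with probability at most $C\exp(-c(z\vee t)^{1/30})$. A union bound and the Borel-Cantelli lemma conclude the proof. \qed

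\medskip

A \emph{chain} is a finite sequence of points $(x,t)$ along which the integer $t$ increases and $x$ is non-decreasing for $\preceq$. Its \emph{length} is the total increase of $t+x_1$. Its \emph{$j$-bad heights} are the distinct values of $x_1$ at its $j$-bad points. We count heights, not times, because the free system decorrelates quickly in space but slowly in time.

\begin{prop}\label{prop:sparse}
A.s., for all large $T$ and all $j\ge0$, every chain of length at most $2T$ starting at $(0,0)$ has at most $z_j^{-4}T$ heights that are $j$-bad.
\end{prop}

\noindent\textbf{Proof. Step 1.} We treat the two kinds of bad points separately, so fix one kind and a level $j$. Let $\ell_0=4R$ and $\ell_{r+1}=\lfloor\sqrt{\ell_r}\rfloor\ell_r$. Chains of length less than $\ell_r$ with a given starting point can reach at most $\ell_r^{11d}$ points. Let $r_j$ be the first index with $\ell_{r_j}\ge z_j^{20}$, so that $\ell_{r_j}\le z_j^{30}$. Put $\alpha_r=0$ for $r\le r_j$, and $\alpha_{r+1}=\alpha_r+2\ell_{r+1}^{-1/4}$ for $r\ge r_j$. Then $\alpha_r\le Cz_j^{-5}$ for all $r$.

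Let $B_r(x,t)$ be the event that some chain from $(x,t)$ of length less than $\ell_r$ has more than $\alpha_r\ell_r$ bad heights. We claim that
\begin{equation}\label{renorm}
\mathbf P(B_r(x,t))\le(\ell_r\vee z_j)^{-100d}\quad\text{for all }r,x,t.
\end{equation}
For $r\le r_j$ this follows from Lemma \ref{lem:bad} and a union bound. We continue by induction, with $r\ge r_j$ and $\ell=\ell_{r+1}$.

Split a chain of length less than $\ell$, according to the value of $t+x_1$, into at most $\ell/\ell_r$ chains of length less than $\ell_r$. Consider the pieces at whose starting points $B_r$ occurs. If the heights of these starting points differ by at most $\ell^{3/4}$, then these pieces cover at most $2\ell^{3/4}$ heights. The other pieces have at most $\alpha_r\ell$ bad heights in total. Therefore $B_{r+1}(x,t)$ implies that $B':=B_r(x',t')$ and $B'':=B_r(x'',t'')$ both occur for two reachable points with $|x_1'-x_1''|>\ell^{3/4}$.

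\medskip

\noindent\textbf{Step 2.} We decouple $B'$ and $B''$. Let $I=[(t-\ell)_+,t+2\ell]$. The event $B'$ is determined by the restrictions to $I$ of the free paths of those tagged particles that visit
\[
F':=\{y:\,|y_1-x_1'|\le2\ell_r,\ |y-x'|\le\ell^{11}\}
\]
during $I$. Let $\widehat F'$ be the $\ell^{0.7}$-neighborhood of $F'$. Define $\widehat B'$ in the same way as $B'$, but for the system which keeps only the tagged particles lying in $\widehat F'$ at the start of $I$ and, under exclusion, only the clocks of the edges inside $\widehat F'$. The two events agree unless a path of one of the two systems visits $F'$ and travels a distance $\ell^{0.7}/2$ during $I$. Each site carries at most $M$ tagged particles on average, so this has probability at most $e^{-\ell^c}$.

Define $\widehat F''$ and $\widehat B''$ likewise. The sets $\widehat F'$ and $\widehat F''$ are disjoint. Given the occupation numbers at the start of $I$, the events $\widehat B'$ and $\widehat B''$ are therefore independent. Their conditional probabilities are functions of the occupation numbers in $\widehat F'$ and $\widehat F''$, respectively. Both are non-decreasing for the first kind of bad points, and both are non-increasing for the second kind. Lemma \ref{lem:NA}(a) gives $\mathbf P(\widehat B'\cap\widehat B'')\le\mathbf P(\widehat B')\mathbf P(\widehat B'')$. Since $\ell_r\ge\ell^{2/3}$, we arrive at
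\[
\mathbf P(B_{r+1}(x,t))\le\ell^{22d}\big(\ell_r^{-200d}+Ce^{-\ell^c}\big)\le\ell^{-100d},
\]
which proves \eqref{renorm}.

\medskip

\noindent\textbf{Step 3.} The series $\sum_{r,j}\ell_{r+1}^{11d}(\ell_r\vee z_j)^{-100d}$ converges. Hence, a.s.\ for all large $r$ and all $j$, the event $B_r$ occurs at no point reachable from $(0,0)$ by a chain of length less than $\ell_{r+1}$. Choose $r$ with $\ell_r\le2T<\ell_{r+1}$, and split a chain of length at most $2T$ into at most $4T/\ell_r$ pieces as above. It then has at most $4\alpha_rT\le z_j^{-4}T/2$ bad heights of each kind. \qed

%%%%%%%%%%%%%
\section{Bounds on the speed}\label{sec:speed}
%%%%%%%%%%%%%

We now apply Proposition \ref{prop:growth} repeatedly. The target speed $1/z_j$ is lowered after each failure and raised again after a long run of successes.

\begin{prop}\label{prop:speed}
In each case of Theorem \ref{thm:main}, a.s.\ $X_T\ge T/(2z_0)$ for all large integers $T$.
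\end{prop}

\noindent\textbf{Proof. Step 1.} We divide time into stages, stopping if the aggregate explodes. Each stage has a level $j$, and the first one starts at time $0$ at level $0$. With $z=z_j$, a stage at level $j$ consists of at most $\lceil z^3/H\rceil$ consecutive windows of length $H$. A window succeeds if $N$ increases by at least $QH/z$ in it. If a window fails, the stage \emph{fails} and ends with that window, and the next stage has level $j+1$. If all windows succeed, the stage \emph{succeeds}, and the next stage has level $(j-1)_+$. A stage lasts at most $2z^3$.

We check by induction that every window at level $j$ starts at a $z_j$-fast time. This is trivial at time $0$. A successful window preserves \eqref{fast}, because $g_z$ is $1/z$-Lipschitz and $g_z(H)\le z^{0.2}$. At the end $t$ of a failed window,
\[
N_t-N_{t-s}\ge g_z(s)-z^{0.2}-z^{0.1}\ge g_{Qz}(s)-(Qz)^{0.2}.
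\]
Finally, let $t$ be the end of a successful stage, and let $s_0\ge z^3$ be its duration. For $s\le s_0$ we have $N_t-N_{t-s}\ge Q(s-H)/z$. For $s>s_0$ we have
\[
N_t-N_{t-s}\ge Qs_0/z+g_z(s-s_0)-z^{0.2}\ge g_z(s)+(Q-1)z^2-z^{0.2}\ge s^{2/3}.
\]
So $t$ is $(z/Q)$-fast, as required.

\medskip

\noindent\textbf{Step 2.} We may assume that $X_T\le T$. Then $(\gamma_t,t)_{t\le T}$ is a chain of length at most $2T$, and $|\gamma_t|\le T^{11}$ along it. Let $\Sigma$ be the sum of $z_j^3$ over the failed stages completed by time $T$, with $j$ the level of the stage. We show that a.s.\ $\Sigma\le T/40$ for all large such $T$. There are three ways in which a window at level $j$ can fail.

First, all of its times may be $j$-good. Let $Z_n$ equal $z_j^3$ if the $n$-th stage has level $j$ and fails in this way, and let $Z_n=0$ otherwise. By Proposition \ref{prop:growth}, the conditional expectation of $Z_n^2$ at the start of the stage is at most $\sup_jz_j^9e^{-cz_j^{0.1}}\le10^{-6}$. The strong law for martingales gives $\sum_{n\le T}Z_n\le T/200$ for large $T$, and at most $T$ stages are completed by time $T$.

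Second, the window may contain a time $u$ for which $(\gamma_u,u,j)$ is exceptional. By Lemma \ref{lem:bad}, this requires $u\vee z_j\le T^{0.1}$. These stages contribute $O(T^{0.4})$ to $\Sigma$.

Third, the tip may visit a $j'$-bad point with $j'\ge j$ during the window. Any two failed stages at level $j$ are separated by a successful stage at level $j+1$, in which the height of the tip increases. So different failed stages at level $j$ involve different heights. By Proposition \ref{prop:sparse}, the contribution to $\Sigma$ is at most
\[
\sum_{j\ge0}z_j^3\sum_{j'\ge j}z_{j'}^{-4}\,T\le CT/z_0\le T/200.
\]
The three bounds together give $\Sigma\le T/40$.

\medskip

\noindent\textbf{Step 3.} The level changes by at most one from stage to stage. Hence the stages at a level $j\ge1$ that have succeeded or are in progress at time $T$ can be matched injectively with earlier failed stages at level $j-1$. The time in $[0,T]$ spent outside of completed successful stages at level $0$ is thus at most
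\[
2\Sigma+2Q^3\Sigma+2z_0^3\le18\Sigma+2z_0^3\le T/2.
\]
In the remaining time $N$ grows at an average rate of at least $1/z_0$. It follows that $X_T\ge N_T\ge T/(2z_0)$. \qed

\medskip

The upper bound in one dimension comes from counting the frozen particles.

\begin{prop}\label{prop:upper}
In case (d) of Theorem \ref{thm:main}, a.s.\ the aggregate stays finite and $X_t\le6\lambda t$ for all large $t$.
\end{prop}

\noindent\textbf{Proof.} A free path from $y>0$ reaches $2y/3$ by time $y$ with probability at most $Ce^{-cy}$, so a.s.\ only finitely many particles do so. Suppose that $t$ is large and that the right end of the aggregate makes at least $n\ge t$ steps by time $t$. Suppressed jumps only move a particle to the right of its free path. The particles frozen in the first $n$ steps have therefore started in $[1,3n/2]$, and by the law of large numbers there are at most $2\lambda n$ of them. So at least $n/2$ of these steps freeze at most $4\lambda$ particles each. Steps of this type occur at a rate of at most $2\lambda$, and a.s.\ there are at most $3\lambda t$ of them by any large time $t$. Hence $n\le6\lambda t$. The same argument applies to the left end. \qed

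\bigskip

\end{document}
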